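\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}_P}
\newcommand{\tg}{\widetilde{g}}

\theoremstyle{definition}
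\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{The holonomy algebras of cones of index two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the holonomy algebras of time-like metric cones over Lorentzian manifolds and, with the same outcome, those of space-like cones of index $2$. A subalgebra of $\so(2,n)$ occurs if and only if it satisfies a version of Berger's criterion for cones. We list these subalgebras and realise each of them by a real analytic cone. This completes a theorem of Alekseevsky, Cort\'es and Leistner, which leaves open the cones with two parallel null vector fields, and it also covers the cones that have a parallel null plane but no parallel null line. The new algebras are built from Riemannian holonomy algebras and matrix pencils, and they include continuous families.
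\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The \emph{cone of sign $\epsilon=\pm1$} over a connected semi-Riemannian manifold $(M,g)$ is
\[
(\widehat M=\rr^{>0}\times M,\ \widehat g=\epsilon\,\dd r^2+r^2g).
\]
It is called time-like if $\epsilon=-1$ and space-like if $\epsilon=1$. Killing spinors and Sasaki structures on $M$ become parallel objects on $\widehat M$, so they are controlled by the holonomy of the cone. B\"ar \cite{Bar} used this, together with Berger's list and a theorem of Gallot \cite{Gallot}, to describe the complete Riemannian manifolds with real Killing spinors.

For a Lorentzian base the time-like cone has index $2$, and Berger's list is not enough. The holonomy algebra may be \emph{indecomposable}, that is, without proper non-degenerate invariant subspaces, and still preserve a null line or a totally null plane. Such holonomy algebras have not been classified in index $2$, see \cite{GalSurvey}. Classifications exist in signature $(2,2)$ \cite{BI97}, for K\"ahler metrics, including cones over Lorentzian Sasaki manifolds \cite{GalThesis}, and for Einstein metrics with non-zero scalar curvature \cite{GalEinstein}, which are never cones. For lack of a holonomy classification, Leitner \cite{Leitner} studied imaginary Killing spinors on Lorentzian manifolds by means of normal forms of $2$-forms.

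Decomposable cones and Lorentzian cones were analysed in \cite{ACGL}. Alekseevsky, Cort\'es and Leistner \cite{ACL} then posed the problem of describing the holonomy of indecomposable cones, with emphasis on index $2$; see also the survey \cite{LeiSurvey}. They listed the candidates in the irreducible case and found the local form of the metric when there is a parallel null line or plane. With a parallel null line, the cone is locally isometric, on a dense open set, to
\begin{equation}\label{warp}
\tg=2\,\dd u\,\dd v+u^2g_0 .
\end{equation}
Their main holonomy result \cite[Theorem 1.3]{ACL} is an alternative for Lorentzian $g_0$ of dimension $n$ and indecomposable $\tg$: either $\hol(\tg)=\hol(g_0)\ltimes\rr^{1,n-1}$, or $\tg$ has two independent, orthogonal, parallel null vector fields. The holonomy is not determined there in the second case, nor for cones that have a parallel null plane but no parallel null line.

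\subsection{Results}
We solve the holonomy problem for all cones of index $2$. Let $W=\rr^{2,n}$, $n\ge1$, and identify $\Lambda^2W$ with $\so(W)$ by
\[
(a\wedge b)w=\la a,w\ra b-\la b,w\ra a .
\]
A vector is called \emph{invariant} under a Lie algebra if it is annihilated by it. For a null vector $p$ we write $W=\rr p\oplus V\oplus\rr q$, where $q$ is null, $\la p,q\ra=1$ and $V=\{p,q\}^\perp$. For a totally null plane $P$ we write $W=P\oplus E\oplus Q$, where $Q$ is a totally null plane dual to $P$ and $E=(P\oplus Q)^\perp$ is Euclidean. The stabilisers of $p$ and of $P$ are
\[
\so(V)\ltimes(p\wedge V)\qquad\text{and}\qquad(\gl(P)\oplus\so(E))\ltimes(P\wedge E\oplus\Lambda^2P).
\]
Restriction to $Q$ identifies $P\wedge E$ with $\mathrm{Hom}(Q,E)$. We write $\one$ for the identity in $\gl(P)$.

A Riemannian holonomy algebra $\h\subset\so(E)$, possibly reducible or zero, has a de Rham decomposition
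\begin{equation}\label{derham}
E=E_0\oplus E_1\oplus\dots\oplus E_r,\qquad \h=\h_1\oplus\dots\oplus\h_r ,
\end{equation}
where $E_0$ is the space of invariant vectors and $\h_i\subset\so(E_i)$ is irreducible. For $i\ge1$, a \emph{block} is a subspace $\fn_i\subset P\wedge E_i$ of one of the following three kinds:
\begin{itemize}
\item \emph{full}: $\fn_i=P\wedge E_i$;
\item \emph{real}: $\fn_i=\ell_i\wedge E_i$ with $0\neq\ell_i\in P$;
\item \emph{complex}: $\fn_i=\{p\wedge e+p'\wedge Je\mid e\in E_i\}$, where $p,p'$ is a basis of $P$ and $J$ is an orthogonal complex structure on $E_i$ commuting with $\h_i$.
\end{itemize}

\begin{theorem}\label{main}
Let $\epsilon=\pm1$. A subalgebra $\g\subset\so(2,n)$ is the holonomy algebra of an indecomposable cone of sign $\epsilon$ if and only if it is conjugate to one of the following, where $\h\subset\so(E)$ denotes a Riemannian holonomy algebra.
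\begin{enumerate}[\rm I.]
\item $\so(2,n)$; or $\fu(1,m)$ with $n=2m\ge2$; or $\su(1,m)$ with $n=2m\ge4$.
\item $\fl\ltimes(p\wedge V)$, where $\fl\subset\so(V)$ is a Lorentzian holonomy algebra without non-zero invariant vectors.
\item $(\fsl(P)\oplus\fc)\ltimes(P\wedge E\oplus\Lambda^2P)$, where $\fc\subset\rr\one\oplus\h$ is a subalgebra projecting onto $\h$; or, if $n=2$, the algebra $\gl(P)$.
\item $\h\ltimes(\ell_1\wedge E_1\oplus\dots\oplus\ell_r\wedge E_r)$, where $E_0=0$ and at least three of the lines $\rr\ell_i\subset P$ are distinct.
\item $\{A+X\mid A\in\h,\ X\in\psi(A)\}\oplus\fn_1\oplus\dots\oplus\fn_r\oplus\Lambda^2P$. Here the $\fn_i$ are blocks, at least one of them is not real if $E_0=0$, and the subspaces $\fn_0\subset\fm_0\subset P\wedge E_0$ and the surjective linear map $\psi:\h\to\fm_0/\fn_0$ satisfy
\begin{enumerate}[\rm(a)]
\item $\fm_0^\C\,\theta=E_0^\C$ for every non-zero $\theta\in Q^\C$;
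\item $\fn_0\,\theta=E_0$ for some $\theta\in Q$;
\item $\psi$ vanishes on $[\h,\h]$, and on $\h_i$ whenever $\fn_i$ is not full.
\end{enumerate}
\end{enumerate}
Each of these algebras is realised by a real analytic cone.
\end{theorem}

Type I is irreducible, type II has one invariant null line, type III has an invariant null plane but no invariant line, and types IV and V annihilate a null plane. In all of the last three types the orthogonal part $\h$ is a Riemannian holonomy algebra. This is special to cones: for general metrics of index $2$ it can be any subalgebra of $\so(E)$ \cite{GalNote}.

The proof starts from the fact that the curvature of a cone annihilates the Euler vector field, and that the values of this vector field, transported to one tangent space, fill an open set. This gives a strong form of Berger's criterion (Definition \ref{conical}). The criterion turns out to be sufficient, with no assumption of indecomposability.

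\begin{theorem}\label{general}
For a subalgebra $\g\subset\so(2,n)$, $n\ge1$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\g$ is the holonomy algebra of a time-like cone.
\item $\g$ is the holonomy algebra of a space-like cone.
\item $\g$ is a conical Berger algebra.
\item There is an orthogonal decomposition $W=W_0\oplus\dots\oplus W_k$ such that $\g=\g_1\oplus\dots\oplus\g_k$ and each $\g_j\subset\so(W_j)$ is one of the following:
\begin{itemize}
\item in index $2$, an algebra from Theorem \ref{main};
\item in index $1$, $\so(1,d)$ or $\h\ltimes\rr^d\subset\so(1,d+1)$, where $d\ge2$ and $\h\subset\so(d)$ is a Riemannian holonomy algebra without non-zero invariant vectors;
\item in index $0$, $\so(d)$ with $d\ge3$, $\fu(m)$ or $\fsp(m)$ with $m\ge2$, $\su(m)$ with $m\ge3$, $\g_2$ or $\spin(7)$.
\end{itemize}
\end{enumerate}
\end{theorem}

In particular, the second case of \cite[Theorem 1.3]{ACL} is now described completely.

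\begin{corollary}\label{warpcor}
Let $g_0$ be Lorentzian and let the metric \eqref{warp} be indecomposable. If $\hol(g_0)$ has no non-zero invariant vector, then $\hol(\tg)$ is of type {\rm II} with $\fl=\hol(g_0)$. Otherwise it is of type {\rm IV} or {\rm V}. Every algebra of these three types occurs for some $g_0$.
\end{corollary}

Imaginary Killing spinors with Killing number $\pm\mathrm{i}/2$ on a Lorentzian manifold correspond to parallel spinors on its time-like cone \cite[Theorem 3.1]{Leitner}. For these we obtain the following.

\begin{corollary}\label{spinors}
An algebra in Theorem \ref{main} annihilates a non-zero spinor if and only if it is $\su(1,m)$, or it is of type {\rm III} with $\one\notin\g$ and $\fc=\h$, of type {\rm IV} or of type {\rm V}, and $\h$ annihilates a non-zero spinor of $E$.
\end{corollary}

By \cite{Wang}, the last condition says that each $\h_i$ is $\su(m)$, $\fsp(m)$, $\g_2$ or $\spin(7)$.

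We do not treat cones of index $3$ or more. Since $\hol(g_0)$ is the linear part of $\hol(\tg)$, a list for such cones would contain the unknown list of all holonomy algebras of index $2$.

Section \ref{prelim} contains the criterion and the irreducible case, and Section \ref{lines} treats parallel null lines. The algebras with an invariant null plane are classified in Section \ref{algebra} and realised in Section \ref{planes}. In Section \ref{final} we complete the proofs and give examples.

\section{Preliminaries}\label{prelim}

\subsection{Fundamental properties of cones}
In this subsection $W$ has arbitrary signature. For $\fk\subset\so(W)$, let $\cR(\fk)$ be the space of linear maps $R:\Lambda^2W\to\fk$ that satisfy the first Bianchi identity. They have the pair symmetry $\la R(a,b)c,d\ra=\la R(c,d)a,b\ra$. We call $\fk$ a \emph{Berger algebra} if it is spanned by the images of these maps. The annihilator of $\xi\in W$ in $\g$ is denoted by $\g_\xi$. By pair symmetry, $R(\xi,\cdot)=0$ for all $R\in\cR(\g_\xi)$.

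\begin{definition}\label{conical}
A \emph{generator at $\xi$} of a subalgebra $\g\subset\so(W)$ is an element $R(a,b)$ with $R\in\cR(\g_\xi)$. We call $\g$ a \emph{conical Berger algebra} if, for every dense open set $\mathcal U\subset W$, it is spanned by the generators at the points of $\mathcal U$.
\end{definition}

Thus we may always impose finitely many open and dense conditions on $\xi$. The next lemma applies to the Euler vector field $r\partial_r$ of a cone.

\begin{lemma}\label{criterion}
If a connected semi-Riemannian manifold has a vector field $\Xi$ with $\nabla\Xi=\mathrm{Id}$, then its holonomy algebra $\g$ is a conical Berger algebra.
\end{lemma}

\begin{proof}
Let $W$ be the tangent space at a base point. For a path $\gamma$ starting there, let $R_\gamma$ and $\xi_\gamma$ be the curvature and the value of $\Xi$ at its end point, transported back to $W$. The curvature annihilates $\Xi$, so $R_\gamma\in\cR(\g_{\xi_\gamma})$. By the Ambrose--Singer theorem the images of the $R_\gamma$ span $\g$.

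For small $w\in W$, prolong $\gamma$ by the geodesic, defined on $[0,1]$, whose initial velocity is the parallel translate of $w$. Since $\nabla\Xi=\mathrm{Id}$, this replaces $\xi_\gamma$ by $\xi_\gamma+w$, and the new curvature tensor depends continuously on $w$. Hence $R_\gamma$ is a limit of tensors $R_{\gamma'}$ with $\xi_{\gamma'}\in\mathcal U$.
\end{proof}

\begin{lemma}\label{basic}
Let $\g\subset\so(W)$ be a conical Berger algebra.
\begin{enumerate}[\rm(i)]
\item Every invariant line is annihilated by $\g$.
\item If $W=W'\oplus W''$ is an invariant orthogonal decomposition, then $\g$ is the sum of conical Berger algebras $\g'\subset\so(W')$ and $\g''\subset\so(W'')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $Ap=\lambda p$ and $A\xi=0$, then $\lambda\la p,\xi\ra=0$, and we may assume $\la p,\xi\ra\ne0$.

(ii) For $R\in\cR(\g_\xi)$, pair symmetry gives $R(W',W'')=0$. The Bianchi identity then gives $R(W',W')W''=0$ and $R(W'',W'')W'=0$. So $R$ is the sum of two $\g$-valued curvature tensors on $W'$ and $W''$, each of which annihilates the corresponding component of $\xi$.
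\end{proof}

We construct cones by moving frames. In structure equations, exterior products of forms are written by juxtaposition, and $\wedge$ is kept for $\Lambda^2W$.

\begin{definition}
A \emph{cone datum} consists of a connected manifold $N$ with an action of $\rr^{>0}$, an $\so(W)$-valued $1$-form $\Gamma$ with curvature $\Omega=\dd\Gamma+\Gamma\Gamma$, and a map $\xi:N\to W$, all real analytic, such that
\begin{enumerate}[\rm(i)]
\item $\vartheta=\dd\xi+\Gamma\xi$ is a coframe and $\Omega\xi=0$;
\item the action rescales $\xi$ and preserves $\Gamma$, and $\Gamma$ vanishes on its orbits.
\end{enumerate}
Its holonomy algebra is that of the connection $\dd+\Gamma$.
\end{definition}

\begin{lemma}\label{datum}
For a cone datum, each component of $\{\epsilon\la\xi,\xi\ra>0\}$ with the metric $\la\vartheta,\vartheta\ra$ is a cone of sign $\epsilon$. It has the same holonomy algebra as the datum.
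\end{lemma}

\begin{proof}
We have $\dd\vartheta+\Gamma\vartheta=\Omega\xi=0$, so $\dd+\Gamma$ is the Levi-Civita connection. The generator $\Xi$ of the action satisfies $\vartheta(\Xi)=\xi$, hence $\nabla\Xi=\mathrm{Id}$. With $r^2=\epsilon\la\xi,\xi\ra$ it follows that $\Xi^\flat=\epsilon r\,\dd r$. The action is by homotheties, so the metric is the cone over $\{r=1\}$. An analytic connection has the same holonomy algebra on every connected open set \cite[Chapter II, \S10]{KN}.
\end{proof}

To compute holonomy algebras we use three standard observations.
\begin{enumerate}[(H1)]
\item If $\Gamma$ takes values in $\g$, then the holonomy algebra is contained in $\g$.
\item If a point is joined to the base point by a path on which $\Gamma$ vanishes, then the values of $\Omega$ at this point lie in the holonomy algebra.
\item If a fixed subspace $\fk$ lies in the holonomy algebra at every point, then so does $[\Gamma(Y),\fk]$ for each tangent vector $Y$. Indeed, the holonomy algebras form a parallel subbundle.
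\end{enumerate}

\subsection{Riemannian and Lorentzian holonomy}
For a Euclidean space $E$ and $\h\subset\so(E)$, let $\cP(\h)$ be the space of linear maps $\rho:E\to\h$ with
\begin{equation}\label{cyclic}
\la\rho(e_1)e_2,e_3\ra+\la\rho(e_2)e_3,e_1\ra+\la\rho(e_3)e_1,e_2\ra=0 .
\end{equation}
We use the following known facts.
\begin{enumerate}[(F1)]
\item A subalgebra $\h\subset\so(E)$ is spanned by the images of the elements of $\cP(\h)$ if and only if it is a Riemannian holonomy algebra (Leistner \cite{Lei07}). In \eqref{derham} the centre of each $\h_i$ has dimension at most $1$. Moreover, \eqref{cyclic} implies $\rho(E_0)=0$ and $\rho(E_i)\subset\h_i$.
\item Every Berger algebra in $\so(1,d)$ is the holonomy algebra of a real analytic Lorentzian metric \cite{BI93,Lei07,GalMetrics}. The only irreducible subalgebra of $\so(1,d)$, $d\ge2$, is $\so(1,d)$ itself \cite{DO}.
\item If $\fk$ is reductive and $U$ is a completely reducible $\fk$-module without non-zero invariant vectors, then $H^1(\fk,U)=0$ \cite{HS}.
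\item Let a metric have a $V$-valued orthonormal coframe $\vartheta_0$ and connection form $\omega$. Its \emph{affine holonomy algebra} is the holonomy algebra of the $\so(V)\ltimes V$-valued form $\omega+\vartheta_0$. For every irreducible Riemannian or Lorentzian holonomy algebra $\fl\subset\so(V)$ with $\dim V\ge2$, there is an analytic metric on a ball with affine holonomy algebra $\fl\ltimes V$.
\end{enumerate}
For (F4) in the Riemannian case, take a ball in a complete Einstein manifold with holonomy algebra $\fl$, namely a symmetric space or one of the manifolds in \cite{Calabi,BS}. It is analytic, and the affine holonomy of a complete irreducible Riemannian manifold contains all translations \cite[Chapter IV, Corollary 7.4]{KN}. For $\so(1,d)$, take de Sitter space and use (H3).

\subsection{The holonomy of irreducible cones}
The candidates in the next proposition are those of \cite[Theorem 1.1]{ACL}. We need the statement for conical Berger algebras.

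\begin{proposition}\label{irred}
An irreducible conical Berger algebra in $\so(2,n)$ is of type {\rm I}.
\end{proposition}

\begin{proof}
By \cite[Theorem 1]{DL}, every irreducible subalgebra is conjugate to one of $\so(2,n)$, $\fu(1,m)$, $\su(1,m)$, $\mathrm{i}\rr\oplus\so(1,m)\subset\fu(1,m)$ and $\so(1,2)\subset\so(2,3)$.

For $\su(1,1)$ the annihilator of a non-null vector is zero. In $\so(1,2)\subset\so(2,3)$ every non-zero element has a $1$-dimensional kernel, so again $\g_\xi=0$ for generic $\xi$. Finally, let $A\in\so(1,m)$ and suppose that $\mathrm{i}t+A$ annihilates $a+\mathrm{i}b$, with $a,b\in\rr^{1,m}$. Then $Aa=tb$, so $t\la a,b\ra=0$. Hence the generators at generic points lie in $\so(1,m)$. None of these three algebras is conical.
\end{proof}

For the converse we use the usual cones over space forms and over Sasaki manifolds.

\begin{proposition}\label{irredreal}
Let $W$, of any signature, contain a vector $e_0$ with $\la e_0,e_0\ra=\epsilon$. If $\dim W\ge3$, then $\so(W)$ is the holonomy algebra of an analytic cone of sign $\epsilon$. If $W$ is pseudo-Hermitian of complex dimension $m+1$, the same holds for $\fu(W)$ when $m\ge1$, and for $\su(W)$ when $m\ge2$.
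\end{proposition}

\begin{proof}
For $\so(W)$, put $H=e_0^\perp$, $N=\rr^{>0}\times H\ni(r,x)$, $\xi=re_0$ and $\Gamma=\epsilon\,e_0\wedge\dd x$. Then $\Omega(h,h')=\epsilon\,h\wedge h'$, and (H3) gives the claim.

In the Hermitian case let $J$ be the complex structure, $H=(\C e_0)^\perp$ and
\[
\mu(h)=\epsilon(e_0\wedge h+Je_0\wedge Jh),\qquad h\in H .
\]
Let $B$ be a ball with an analytic pseudo-K\"ahler metric, an $H$-valued unitary coframe $\vartheta_0$, connection form $\omega$ and curvature $R^B$. Choose a $1$-form $\gamma$ with $\dd\gamma=2\epsilon\la J\cdot,\cdot\ra$. On $\C^*\times B\ni(\zeta,b)$ put $\xi=\zeta e_0$ and $\Gamma=\omega+\mu(\vartheta_0)+\gamma J$. Then $\Omega e_0=0$ and $\Omega|_H=R^B-\epsilon R^1$, where
\[
R^1(h,h')=-h\wedge h'-Jh\wedge Jh'-2\la Jh,h'\ra J
\]
has constant holomorphic sectional curvature $4$. So this is a cone datum.

If $B$ is flat, the values of $\Omega$ span $\fu(H)$. By (H3) the holonomy algebra also contains $\mu(H)$, so it is $\fu(W)$.

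If $m\ge2$, let $B$ be a product of complex space forms of dimensions $1$ and $m-1$, both with the Einstein constant of $\epsilon R^1$. Then $\Omega$ is Ricci-flat, so the holonomy algebra lies in $\su(W)$. The values $\Omega(h,h')=-\epsilon R^1(h,h')$, with $h$ and $h'$ tangent to different factors, generate $\su(H)$. By (H3) we get $\mu(H)$ as well, and hence $\su(W)$.
\end{proof}

\section{Cones with parallel null lines}\label{lines}

In this section $W=\rr p\oplus V\oplus\rr q$, where $V$ is Euclidean or Lorentzian. By Lemma \ref{basic}, a conical Berger algebra $\g$ that preserves $\rr p$ lies in $\so(V)\ltimes(p\wedge V)$. Its projection $\fl$ to $\so(V)$ is called its \emph{linear part}. We first prove an algebraic version of \cite[Theorem 1.3]{ACL} and of the corresponding result in \cite[Section 9]{ACGL}. It does not use the local form \eqref{warp}, and so it applies to the whole cone.

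\begin{proposition}\label{lineprop}
Let $\g\subset\so(V)\ltimes(p\wedge V)$ be a conical Berger algebra.
\begin{enumerate}[\rm(i)]
\item $\fl$ is a Berger algebra, and $\g$ annihilates every $\fl$-invariant vector in $V$.
\item Suppose that $\fl$ has no non-zero invariant vector. If $\g$ is indecomposable, or if $\fl$ is indecomposable but not irreducible, then $\g=\fl\ltimes(p\wedge V)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may take $\xi$ to be a non-zero multiple of $q+x+tp$ with $x\in V$. An element $A+p\wedge w$ annihilates $\xi$ exactly when $w=-Ax$. A tensor $R\in\cR(\g_\xi)$ satisfies $R(p,\cdot)=R(\xi,\cdot)=0$. So its image is spanned by the elements
\begin{equation}\label{gen}
R(w,w')=\bar R(w,w')-p\wedge\bar R(w,w')x,\qquad w,w'\in V,
\end{equation}
where $\bar R\in\cR(\fl)$. These elements annihilate every $\fl$-invariant vector, which proves (i).

For (ii), write $V$ as an orthogonal sum of indecomposable invariant subspaces $V_i$. As in Lemma \ref{basic}, $\bar R$ splits accordingly. By \eqref{gen}, $\g$ is the direct sum of subalgebras $\g_i\subset\so(V_i)\ltimes(p\wedge V_i)$, with linear parts $\fl_i$. Each $\g_i$ is spanned by elements $A-p\wedge Ax$ with $x$ in any prescribed dense open subset of $V_i$. The subspace $T_i=\{w\in V_i\mid p\wedge w\in\g\}$ is $\fl_i$-invariant, and we must show that $T_i=V_i$.

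Suppose that $V_i$ is irreducible and $T_i=0$. Then $\g_i$ is the graph of a cocycle, so by (F3) it equals $\{A-p\wedge Ax_0\mid A\in\fl_i\}$ for some $x_0\in V_i$. Hence $\g$ preserves the non-degenerate subspace $\{w-\la w,x_0\ra p\mid w\in V_i\}$. This is excluded by either hypothesis in (ii).

Suppose now that $V_i$ is not irreducible and $T_i\ne V_i$. Then $V_i$ is Lorentzian and $T_i$ is zero or degenerate. So there is an invariant null line $\rr p'\subset V_i$ with $T_i\subset p'^\perp$. Write $Ap'=\lambda(A)p'$; by assumption $\lambda\ne0$. The affine action on $V_i/p'^\perp$ defines a homomorphism
\[
\g_i\to\mathfrak{aff}(\rr),\qquad A+p\wedge w\mapsto(-\lambda(A),\la w,p'\ra).
\]
It maps $A-p\wedge Ax$ to $\lambda(A)(-1,\la x,p'\ra)$. Since $x$ can be made to avoid any given hyperplane, the homomorphism is surjective.

Choose $X\in\g_i$ whose linear part $A$ has $\lambda(A)=1$. Then $\mathrm{ad}\,X$ has the eigenvalue $-1$ on $\mathfrak{aff}(\rr)$, and hence on $\g_i$. But all eigenvalues of $A$ on $p'^\perp$, and of $\mathrm{ad}\,A$ on the stabiliser of $\rr p'$ in $\so(V_i)$, have real part $0$ or $1$. So $-1$ is an eigenvalue neither on $p\wedge T_i$ nor on the quotient $\fl_i$. This is a contradiction.
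\end{proof}

\begin{proposition}\label{linereal}
Let $\fl\subset\so(V)$ be a Riemannian or Lorentzian holonomy algebra without non-zero invariant vectors. Then $\fl\ltimes(p\wedge V)$ is the holonomy algebra of analytic cones of both signs, of the form \eqref{warp}.
\end{proposition}

\begin{proof}
Let $g_0$ be an analytic metric on a ball $M_0$, with coframe $\vartheta_0$ and connection form $\omega$. On $\{(u,v)\mid u>0\}\times M_0$ put
\begin{equation}\label{affine}
\xi=vp+uq,\qquad\Gamma=\omega+p\wedge\vartheta_0 .
\end{equation}
Then $\Omega$ is the curvature of $g_0$, and $\vartheta=p\,\dd v+q\,\dd u+u\vartheta_0$. So this is a cone datum with metric \eqref{warp}, and $\la\xi,\xi\ra=2uv$ takes both signs. Its holonomy algebra is the affine holonomy algebra of $g_0$.

Take for $g_0$ a product with one factor for each indecomposable summand $\fl_i$ of $\fl$. The affine holonomy algebra is the sum of those of the factors. For irreducible $\fl_i$ use (F4). For the remaining summand, if there is one, use any analytic metric with holonomy algebra $\fl_i$, and apply Lemma \ref{criterion} and Proposition \ref{lineprop}(ii) to this factor.
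\end{proof}

\section{Results about subalgebras stabilising a null plane}\label{algebra}

Now let $W=P\oplus E\oplus Q$ have index $2$. Fix dual bases $p_1,p_2$ of $P$ and $q_1,q_2$ of $Q$, and put $\pi=p_1\wedge p_2$. For $p,p'\in P$ and $e,e'\in E$ we have
\begin{equation}\label{bracket}
[p\wedge e,p'\wedge e']=\la e,e'\ra\,p\wedge p' .
\end{equation}
Throughout, $\g$ is a conical Berger algebra preserving $P$, and $\h$ is its projection to $\so(E)$. We write $\xi=v+y+\theta$ with $v\in P$, $y\in E$ and $0\ne\theta\in Q$.

\subsection{The orthogonal part}
For $R\in\cR(\g_\xi)$, let $\bar R$ be its $\h$-component.

\begin{lemma}\label{orth}
$\h$ is a Riemannian holonomy algebra. In the decomposition \eqref{derham} we have $\bar R(W,E_0)=0$ and $\bar R(W,E_i)\subset\h_i$. The elements $\bar R(w,e)$ with $e\in E_i$ span $\h_i$, as $\xi$ ranges over any dense open set and $R$ over $\cR(\g_\xi)$.
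\end{lemma}

\begin{proof}
Since $R$ preserves $P$, pair symmetry gives $R(P,P^\perp)=0$. The Bianchi identity then gives $R(E,E)P=0$, and pair symmetry turns this into $\bar R(P,\cdot)=0$. Also $\bar R(\xi,\cdot)=0$, and $P\oplus E\oplus\rr\xi$ is a hyperplane. Therefore the image of $\bar R$ is spanned by the $\bar R(w,e)$ with $w\in W$ and $e\in E$. For fixed $w$, the map $e\mapsto\bar R(w,e)$ satisfies \eqref{cyclic}. Now apply (F1).
\end{proof}

\subsection{Subalgebras acting irreducibly on the plane}

\begin{theorem}\label{sltheo}
If $\g$ is indecomposable and acts irreducibly on $P$, then it is of type {\rm III}.
\end{theorem}

\begin{proof}
A generator at $\xi$ maps $P$ into the line $P\cap\xi^\perp$. So the projection of $\g$ to $\gl(P)$ contains an element of rank $1$. An irreducible subalgebra of $\gl_2(\rr)$ either contains $\fsl_2(\rr)$ or lies in a copy of $\C$, and the latter has no such element. Thus the projection contains $\fsl(P)$.

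By Levi's theorem, $\g$ has a subalgebra projecting isomorphically onto $\fsl(P)$. By Malcev's theorem we may conjugate it into $\gl(P)\oplus\so(E)$. As $\so(E)$ is compact, it then equals $\fsl(P)$. Decomposing $\g$ into isotypic $\fsl(P)$-modules, we get
\[
\g=\fsl(P)\oplus(P\wedge E')\oplus\fc',\qquad E'\subset E,\quad\fc'\subset\rr\one\oplus\so(E)\oplus\rr\pi .
\]
The subspace $E'$ is $\h$-invariant, so its orthogonal complement in $E$ is $\g$-invariant. Indecomposability gives $E'=E$.

If $\pi\in\g$, then $\g$ is of type III by Lemma \ref{orth}. If $\pi\notin\g$, then $E=0$ by \eqref{bracket}, and $\fc'$ is zero or spanned by some $\one+c\pi$. In the second case $\g$ is conjugate to $\gl(P)$. The first case is impossible, because no non-zero element of $\fsl(P)$ annihilates a non-null vector.
\end{proof}

\subsection{Subalgebras annihilating the plane}
We begin with a lemma on the pencil of linear maps $X\mapsto X\theta$. It is a form of Kronecker's theory of singular pencils \cite[Chapter XII]{Gant}, and we include a short proof. For a subspace $\fm_0\subset P\wedge E_0$ put $K_\theta=\{X\in\fm_0\mid X\theta=0\}$. For $\theta\neq0$, the elements of $K_\theta$ have the form $\ell\wedge e$, where $\ell$ spans $P\cap\theta^\perp$.

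\begin{lemma}\label{pencil}
\begin{enumerate}[\rm(i)]
\item Suppose that $\fm_0Q$ spans $E_0$, and that the $K_\theta$ span $\fm_0$ when $\theta$ ranges over any dense open subset of $Q$. Then condition {\rm(a)} of Theorem \ref{main} holds.
\item If {\rm(a)} holds, then the $K_\theta$ span $\fm_0$ when $\theta$ ranges over any non-empty open subset of $Q\setminus\{0\}$. If moreover $E_0\neq0$, then $[\fm_0,\fm_0]=\rr\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $0\ne\theta_0\in Q^\C$, and let $e\in E_0^\C$ be orthogonal to $\fm_0\theta_0$ for the complex bilinear form. If $\theta\in Q$ is independent of $\theta_0$ and $X\in K_\theta$, then $e$ is orthogonal to $XQ$. These $X$ span $\fm_0$, so $e=0$.

(ii) By (a), the map
\[
\iota_\theta:E_0^\C\to(\fm_0^\C)^*,\qquad\iota_\theta(e)(X)=\la e,X\theta\ra,
\]
is injective for all non-zero $\theta\in Q^\C$. Let $\lambda\in\fm_0^*$ vanish on $K_\theta$ for all $\theta$ in the given open set. Then $\lambda$ lies in the image of $\iota_\theta$ for these $\theta$. This is expressed by the vanishing of minors, so it holds for all non-zero $\theta\in Q^\C$. The function $\iota_\theta^{-1}(\lambda)$ is holomorphic on $\C^2\setminus\{0\}$ and homogeneous of degree $-1$. It therefore vanishes, and $\lambda=0$.

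If $E_0\ne0$, it follows that $\fm_0$ contains non-zero elements $\ell\wedge e$ for infinitely many lines $\rr\ell$. The vectors $e$ cannot be pairwise orthogonal, so \eqref{bracket} gives the last claim.
\end{proof}

\begin{theorem}\label{fixtheo}
If $\g$ is indecomposable and annihilates $P$, then it is of type {\rm IV} or {\rm V}.
\end{theorem}

\begin{proof}
Write the elements of $\g$ as $A+X+c\pi$, with $A\in\h$ and $X=X_0+\dots+X_r$, $X_i\in P\wedge E_i$. If such an element annihilates $\xi$, then $Ay+X\theta=0$. In particular,
\begin{equation}\label{kill}
X_0\theta=0\quad\text{for every generator at }\xi .
\end{equation}

\emph{Step 1: the algebra modulo $\pi$.}
Let $\fn$ be the space of all $X\in P\wedge E$ with $X\in\g+\rr\pi$. It is an $\h$-module. The $E_i$ have no isomorphic irreducible summands in common, so $\fn=\fn_0\oplus\dots\oplus\fn_r$ with $\fn_i\subset P\wedge E_i$. Modulo $\fn$ and $\pi$, the algebra $\g$ is the graph of a cocycle $\h\to(P\wedge E)/\fn$. By (F3), conjugation with an element of $\exp(P\wedge E)$ removes its components with $i\ge1$. What remains is a linear map $\psi:\h\to(P\wedge E_0)/\fn_0$ that vanishes on $[\h,\h]$. Write its image as $\fm_0/\fn_0$. Then
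\begin{equation}\label{normal}
\g+\rr\pi=\{A+X\mid A\in\h,\ X\in\psi(A)\}\oplus\fn_1\oplus\dots\oplus\fn_r\oplus\rr\pi .
\end{equation}

For $i\ge1$ we have $\fn_i\ne0$, since otherwise $E_i$ would be $\g$-invariant. A proper non-zero submodule of $P\wedge E_i\cong E_i\oplus E_i$ is either $p_2\wedge E_i$ or a graph $\{p_1\wedge e+p_2\wedge Ce\}$, where $C$ commutes with $\h_i$. By Schur's lemma, the symmetric part of $C$ is a scalar, and its skew part is zero or a multiple of a complex structure. Hence $\fn_i$ is a block. If it is not full, the map $\fn_i\to E_i$, $X\mapsto X\theta$, is bijective for generic $\theta$.

\emph{Step 2: condition {\rm(a)}.}
A vector in $E_0$ orthogonal to $\fm_0Q$ is $\g$-invariant, and hence zero. So $\fm_0Q$ spans $E_0$. By \eqref{kill}, the hypotheses of Lemma \ref{pencil}(i) are satisfied.

\emph{Step 3: condition {\rm(b)}.}
Let $\mathcal Q\subset Q$ be the Zariski open set on which $\dim\fn_0\theta$ is maximal. Suppose that $\psi(\h_i)\ne0$. By (F1) it is a line, spanned by the class of some $Y\in\fm_0$. The condition $Y\theta\in\fn_0\theta$ is Zariski closed in $\mathcal Q$. If it did not hold on all of $\mathcal Q$, we could assume $Y\theta\notin\fn_0\theta$. Then \eqref{kill} would give $\psi(\bar R(w,e))=0$ for all $R\in\cR(\g_\xi)$ and $e\in E_i$, contradicting Lemma \ref{orth}. Hence $\fn_0\theta=\fm_0\theta=E_0$ for all non-zero $\theta\in\mathcal Q$.

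\emph{Step 4: condition {\rm(c)}.}
Suppose that $\fn_i$ is not full. Let $\xi$ be generic, $R\in\cR(\g_\xi)$, $q\in Q$ and $e_0\in E_0$. By Lemma \ref{orth}, $R(q,e_0)=X+c\pi$ with $X\in\fn$. Since $X\theta=0$, Step 1 gives $X_i=0$. So $R(q,e_0)e=0$ for $e\in E_i$, and by pair symmetry
\[
\la R(w,e)q,e_0\ra=0\qquad\text{for all }w\in W .
\]
This says that $R(w,e)$ has no component in $P\wedge E_0$. Thus $\psi(\bar R(w,e))=0$, and $\psi(\h_i)=0$ by Lemma \ref{orth}.

\emph{Step 5: the central element $\pi$.}
Suppose that $E_0\ne0$ or that some block is not real. Then $\pi$ is a commutator in the right-hand side of \eqref{normal}. For a block that is not real, this follows from \eqref{bracket}. For $E_0\neq0$ it follows from Lemma \ref{pencil}(ii), because each $X\in\fm_0$ lifts to an element $A+X$ with $A$ central in $\h$. As $\pi$ is central, we get $\pi\in[\g,\g]$, and $\g$ is of type V.

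Suppose finally that $E_0=0$ and $\fn_i=\ell_i\wedge E_i$ for all $i$. Let $A+\sum_i\ell_i\wedge e_i+c\pi$ be a generator at a point with $\la\ell_i,\theta\ra\ne0$ for all $i$. Applying it to $\xi$ gives
\[
Ay_i+\la\ell_i,\theta\ra e_i=0,\qquad c\,\pi\theta=\sum_i\la e_i,y_i\ra\ell_i ,
\]
where $y_i$ is the $E_i$-component of $y$. The first equation implies $e_i\perp y_i$, so $c=0$. Therefore $\g=\h\ltimes\bigoplus_i\ell_i\wedge E_i$.

If there were at most two distinct lines $\rr\ell_i$, we could choose the basis so that each is $\rr p_1$ or $\rr p_2$. Then $p_1$, $q_1$ and the $E_i$ with $\ell_i\in\rr p_1$ would span a proper non-degenerate invariant subspace. So $\g$ is of type IV.
\end{proof}

\begin{lemma}\label{indec}
All algebras in Theorem \ref{main} are indecomposable.
\end{lemma}

\begin{proof}
Type I is irreducible, and the only proper invariant subspaces of $\gl(P)$ are $P$ and $Q$. In the other cases let $W=U\oplus U^\perp$ be invariant. Skew endomorphisms have even rank. So if $0\ne a\wedge b\in\g$, then $a$ and $b$ lie in the same summand.

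In type II we may thus assume $\rr p\oplus V\subset U$. Then $U^\perp\subset\rr p$, so $U^\perp=0$.

In types III, IV and V we may assume $P\subset U$, because either $\pi\in\g$, or two of three distinct lines $\rr\ell_i$ lie in the same summand. Then $U^\perp\subset P^\perp$, and $\fn=\g\cap(P\wedge E)$ maps $U^\perp$ into $P\cap U^\perp=0$. Since $\fn\theta=E$ for generic $\theta$, it follows that $U^\perp\perp E$. So $U^\perp\subset P$, and again $U^\perp=0$.
\end{proof}

\section{Cones with parallel null $2$-planes}\label{planes}

In this section we realise types III, IV and V. In each cone datum below, the $P$-component of $\xi$ varies in such a way that $\la\xi,\xi\ra$ takes both signs. By Lemma \ref{datum} we therefore obtain cones of both signs.

\subsection{A family of connections}
Let $W'=P\oplus E'\oplus Q$ with $E'\subset E$. For $z\in\rr$ put
\[
\theta(z)=q_1+zq_2,\qquad\ell=\ell(z)=p_2-zp_1 .
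\]
For an open interval $\cI$, let $N'\subset W'$ be the open set of all
\[
\xi=u\,(s+\theta(z)),\qquad u>0,\quad z\in\cI,\quad s\in P\oplus E' .
\]
We use $(u,z,s)$ as coordinates and denote the $E'$-component of $s$ by $x$. For $e\in E'$ and $A\in\so(E')$ put
\[
\widehat e=e-\la e,x\ra p_1,\qquad\widehat A=A-p_1\wedge Ax .
\]
Then $\la\ell,\xi\ra=\la\widehat e,\xi\ra=0$ and $\widehat A\xi=0$. Moreover $\pi=p_1\wedge\ell$ and $\dd\ell=-p_1\dd z$, and
\begin{equation}\label{rules}
\la p_1,\dd\xi\ra=\dd u,\quad\la\ell,\dd\xi\ra=u\,\dd z,\quad\la\widehat e,\dd\xi\ra=u\la e,\dd x\ra,\quad\widehat A\,\dd\xi=u\,\widehat{A\,\dd x}.
\end{equation}

The following construction adapts to cones Galaev's idea \cite{GalMetrics} of using an element of $\cP(\h)$ as the coefficients of a metric.

\begin{lemma}\label{connection}
Let $f$ be an analytic function on $N'$, or on a connected conical open subset, that is homogeneous of degree $1$. Let $\nabla f$ be its gradient in $W'$, and put $f_\ell=\la\nabla f,\ell\ra$. Let $\rho_z\in\cP(\so(E'))$ depend analytically on $z$. Define
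\[
\Phi=\rho_z(x),\qquad a=\tfrac23\Phi x,\qquad\alpha=\la a,\dd x\ra,\qquad\kappa=-\Phi\,\dd x-(\partial_za+f_\ell\,a)\,\dd z .
\]
Then $\xi$ and
\[
\Gamma'=\alpha\,\pi+(\widehat\Phi+\nabla f\wedge\ell)\,\dd z+\widehat\kappa\wedge\ell
\]
form a cone datum.
\end{lemma}

\begin{proof}
The form $\Gamma'$ is invariant under scaling and vanishes on rays. By Euler's identity,
\[
\vartheta=\dd\xi+\ell\,\eta,\qquad\eta=u\alpha+f\,\dd z .
\]
This is a coframe because $\eta(\ell)=0$. The formulas \eqref{rules} remain true with $\vartheta$ in place of $\dd\xi$, and $\la\nabla f,\vartheta\ra=\dd f+f_\ell\,\eta$. Hence
\begin{align*}
\dd\vartheta&=-u\,p_1\,\dd z\,\alpha+\ell\,(\dd u\,\alpha+u\,\dd\alpha+\dd f\,\dd z),\\
(\alpha\,\pi)\,\vartheta&=u\,p_1\,\dd z\,\alpha-\ell\,\dd u\,\alpha,\\
(\widehat\Phi+\nabla f\wedge\ell)\,\dd z\,\vartheta&=u\,\dd z\,\widehat{\Phi\,\dd x}+\ell\,(\dd z\,\dd f+uf_\ell\,\dd z\,\alpha),\\
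(\widehat\kappa\wedge\ell)\,\vartheta&=u\,\ell\,\la\kappa,\dd x\ra+u\,\dd z\,\widehat\kappa .
\end{align*}
Since $\dd z\,(\Phi\,\dd x+\kappa)=0$, adding these lines gives
\[
\Omega\xi=\dd\vartheta+\Gamma'\vartheta=u\,\ell\,\big(\dd\alpha+f_\ell\,\dd z\,\alpha+\la\kappa,\dd x\ra\big).
\]
The terms with $\dd z$ cancel by the definition of $\kappa$. For $e,e'\in E'$, identity \eqref{cyclic} gives
\[
\dd\alpha(e,e')=\tfrac23\big(2\la\Phi e,e'\ra+\la\rho_z(e)x,e'\ra-\la\rho_z(e')x,e\ra\big)=2\la\Phi e,e'\ra ,
\]
while $\la\kappa,\dd x\ra(e,e')=-2\la\Phi e,e'\ra$. So $\Omega\xi=0$.
\end{proof}

\subsection{Full blocks and the flat part}
Let $\g$ be of type III, other than $\gl(P)$, or of type V. In type III put $E'=E_*=E$ and $\h_*=\h$. In type V, let $E_*$ and $\h_*$ be the sums of the $E_i$ and of the $\h_i$ that belong to full blocks, and put $E'=E_0\oplus E_*$. In both cases
\[
\g'=\g\cap\so(W')\quad\text{contains}\quad P\wedge E_*\oplus\rr\pi .
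\]
In type V we choose $\cI$ so that $\fn_0\theta(z)=E_0$ for all $z\in\cI$. By (b), this excludes only finitely many $z$.

\begin{proposition}\label{flatpart}
After shrinking $\cI$, there is a cone datum on $N'$ such that $\Gamma'$ takes values in $\g'$ and its holonomy algebra $\fk$ satisfies $\fk+\rr\pi=\g'$. In type {\rm III} we have $\fk=\g$.
\end{proposition}

\begin{proof}
Put
\[
\g'_z=\{A+m\wedge\ell(z)\in\g'\mid A\in\h_*,\ m\in E'\oplus Q\}.
\]

\emph{Step 1: each $\g'_z$ projects onto $\h_*$, and the $\g'_z$, for $z$ in any open subinterval, span $\g'$ modulo $\pi$.}
The subspaces $E_*\wedge\ell(z)$ span $P\wedge E_*$.

In type III, the elements $\theta(z)\wedge\ell(z)$ span $\fsl(P)$. Also $\one\equiv2q_2\wedge\ell(z)$ modulo $\fsl(P)$. So every element of $\fc$ is congruent to an element of $\g'_z$, and both claims follow.

In type V, $\g'_z$ contains all $A+X$ with $A\in\h_*$, $X\in\psi(A)$ and $X\theta(z)=0$. Every $A\in\h_*$ occurs, because $\fn_0\theta(z)=E_0$. Every $X\in K_{\theta(z)}$ occurs, because $\psi|_{\h_*}$ is surjective by (c), and these $X$ span $\fm_0$ by Lemma \ref{pencil}(ii). Since the elements with $X=0$ are all included, the claims follow.

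\emph{Step 2: admissible coefficients.}
Let $\cF_z$ be the vector space of pairs $(\rho,S)$ with the following properties. First, $\rho\in\cP(\h_*)$, extended by zero to $P\oplus E'$. Second, $S:P\oplus E'\to E'\oplus Q$ is linear with $\la Sw,w'\ra=\la w,Sw'\ra$. Third,
\begin{equation}\label{values}
\rho(w)+Sw\wedge\ell(z)\in\g'\qquad\text{for all }w\in P\oplus E' .
\end{equation}
We claim that the elements \eqref{values} span $\g'_z$.

If $m\wedge\ell(z)\in\g'_z$, then $(0,\la m,\cdot\ra m)\in\cF_z$, and this pair produces $m\wedge\ell(z)$. By Step 1 there is a linear map $\sigma:\h_*\to E'\oplus Q$ with $A+\sigma(A)\wedge\ell(z)\in\g'$ for all $A\in\h_*$. For $\rho\in\cP(\h_*)$, the adjoint $(\sigma\rho)^*$ takes values in $E_*$. Hence
\[
(\rho,\ \sigma\rho+(\sigma\rho)^*)\in\cF_z .
\]
The images of these $\rho$ span $\h_*$ by (F1), which proves the claim.

The space $\cF_z$ is the kernel of a linear map that is polynomial in $z$. After shrinking $\cI$, it has a basis depending analytically on $z$. Choose finitely many elements of spaces $\cF_{z_j}$ whose values \eqref{values} span $\g'$ modulo $\pi$. After a small perturbation the $z_j$ are distinct. Polynomial interpolation then gives an analytic family $(\rho_z,S_z)\in\cF_z$ through these elements.

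\emph{Step 3: the holonomy.}
Apply Lemma \ref{connection} with $\rho_z$ and $f=\frac u2\la S_zs,s\ra$. Then
\begin{equation}\label{gradient}
\nabla f\wedge\ell=S_zs\wedge\ell-\tfrac12\la S_zs,s\ra\,\pi .
\end{equation}
The vectors $\Phi x$ and $a$ and the form $\kappa$ take values in $E_*$. So
\[
\Gamma'\equiv(\rho_z(s)+S_zs\wedge\ell)\,\dd z\quad\text{modulo }P\wedge E_*\oplus\rr\pi ,
\]
and $\Gamma'$ is $\g'$-valued. It vanishes at all points with $s=0$, and at these points
\[
\Omega(\partial_w,\partial_z)=\partial_w\big(\Gamma'(\partial_z)\big)=\rho_z(w)+S_zw\wedge\ell(z),
\]
where $\partial_w$ is the derivative with respect to $s$ in the direction $w$. By (H1) and (H2), $\fk+\rr\pi=\g'$.

In type III with $E\neq0$, this implies $\pi\in\fk$ by \eqref{bracket}. If $E=0$, then $\Gamma'=(\nabla f\wedge\ell)\,\dd z$ also vanishes on the level sets of $z$, so (H2) applies at every point. By \eqref{gradient}, $\fk$ contains $S_zw\wedge\ell-\la S_zs,w\ra\pi$ for all $s$ and $w$. As $S_z$ is not identically zero, we again get $\pi\in\fk$.
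\end{proof}

For the remaining algebra $\gl(P)$ of type III, let $E'=0$ and let $v_1,v_2$ be the coordinates of the $P$-component of $\xi$. Apply Lemma \ref{connection} with $f=v_2^2/v_1$ on $\{v_1>0\}$. Then
\begin{equation}\label{glcase}
\Gamma'=\Big(\frac{2v_2}{v_1}\,q_2-\frac{v_2^2}{v_1^2}\,q_1\Big)\wedge\ell\ \dd z
\end{equation}
takes values in $Q\wedge P=\gl(P)$. It vanishes on $\{v_2=0\}$ and on the level sets of $z$. So (H2) applies at every point, and the values $\Omega(\partial_{v_2},\partial_z)$ span $\gl(P)$.

\subsection{Real and complex blocks}

\begin{proposition}\label{blocks}
Every algebra $\g$ of type {\rm IV} or {\rm V} is the holonomy algebra of a cone datum.
\end{proposition}

\begin{proof}
In type V take $(N',\Gamma',\xi)$ from Proposition \ref{flatpart}. In type IV take $E'=0$ and $\Gamma'=0$. Shrink $\cI$ so that $X\mapsto X\theta(z)$ is a bijection $\fn_i\to E_i$ for every $z\in\cI$ and every block that is not full.

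For each such block, use (F4) to choose a ball $N_i$ with an analytic Riemannian metric of affine holonomy algebra $\h_i\ltimes E_i$. Choose an $E_i$-valued orthonormal coframe $\vartheta_i$ whose connection form $\omega_i$ is $\h_i$-valued. Let $\nu_i:E_i\to\fn_i$ be an isomorphism of $\h_i$-modules, and write
\[
[\nu_i(e),\nu_i(e')]=\beta_i(e,e')\,\pi .
\]
The form $\beta_i$ is $\h_i$-invariant, so it defines a parallel, and hence closed, $2$-form on $N_i$. Choose $\gamma_i$ with $\dd\gamma_i=-\beta_i$, taking $\gamma_i=0$ for a real block. Put
\[
\Gamma_i=\omega_i+\nu_i(\vartheta_i)+\gamma_i\,\pi .
\]
The curvature of $\Gamma_i$ is the $\h_i$-valued Riemannian curvature of $N_i$, so it annihilates $W'$.

On $N'\times\prod_iN_i$ consider $\Gamma=\Gamma'+\sum_i\Gamma_i$ and the $W'$-valued map $\xi$. The values of different summands commute, so the curvatures add, and $\Omega\xi=0$. The $E_i$-component of $\vartheta$ is $u\,\nu_i(\vartheta_i)\theta(z)$, which is a coframe on $N_i$. The $W'$-component restricts to a coframe on $N'$. Hence $\vartheta$ is a coframe, and we have a cone datum.

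Its holonomy algebra $\fk$ lies in $\g$ by (H1). It contains the holonomy algebras of $\Gamma'$ and of each $\Gamma_i$, which are the restrictions of $\Gamma$ to the factors. Modulo $\pi$, the form $\Gamma_i$ is the affine connection of $N_i$. By Proposition \ref{flatpart} and condition (c), it follows that $\fk+\rr\pi=\g+\rr\pi$.

In type IV we have $\pi\notin\g$, so $\fk=\g$. In type V, $\pi$ is central and lies in $[\g,\g]=[\fk,\fk]$, by Step 5 in the proof of Theorem \ref{fixtheo}. Again $\fk=\g$.
\end{proof}

\section{Holonomy of cones and of metrics $\tg=2\,\dd u\,\dd v+u^2g_0$}\label{final}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{criterion}, the holonomy algebra of a cone is a conical Berger algebra. We show that every indecomposable conical Berger algebra $\g\subset\so(2,n)$ is in the list.

If $\g$ is irreducible, Proposition \ref{irred} applies. Otherwise $\g$ preserves a null line or a totally null plane. If it preserves no null line, it is of type III by Theorem \ref{sltheo}.

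If it preserves a null line $\rr p$, consider its linear part $\fl$. If $\fl$ has no non-zero invariant vector, then $\g$ is of type II by Proposition \ref{lineprop} and (F2). If $0\ne w\in V$ is $\fl$-invariant, then $\g w=0$ by Proposition \ref{lineprop}, and $w$ is null by indecomposability. So $\g$ annihilates the totally null plane spanned by $p$ and $w$, and Theorem \ref{fixtheo} applies.

Conversely, the listed algebras are indecomposable by Lemma \ref{indec}. They are realised for both signs by Propositions \ref{irredreal}, \ref{linereal}, \ref{flatpart} and \ref{blocks} and by \eqref{glcase}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By Lemma \ref{criterion}, each of (i) and (ii) implies (iii).

Assume (iii). By Lemma \ref{basic}, $\g$ is a sum of non-zero indecomposable conical Berger algebras $\g_j$, and it acts trivially on the remaining summand $W_0$. The algebras $\so(2)$ and $\su(2)$ are not conical, since they have no non-zero element annihilating a non-zero vector. In particular no $W_j$ with $j\geq1$ is negative definite. The summands of index $2$ were classified in the previous proof. Those of index $1$ are given by (F2), Proposition \ref{lineprop} and (F1).

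A summand of index $0$ is an irreducible Riemannian holonomy algebra. Suppose that it is not one of $\so(d)$, $\fu(m)$, $\su(m)$, $\fsp(m)$, $\g_2$ and $\spin(7)$. Then it is $\fsp(m)\oplus\fsp(1)$ or the isotropy algebra of one of the remaining symmetric spaces. By \cite{Ale}, all its curvature tensors are Einstein, and the Ricci-flat ones take values in $\fsp(m)$ or vanish, respectively. But an Einstein tensor with $R(\xi,\cdot)=0$ for some $\xi\ne0$ is Ricci-flat. So the algebra is not conical, and (iv) follows.

Assume (iv), and fix $\epsilon$. Each $\g_j$ of positive index is realised by an analytic cone of sign $\epsilon$, by Theorem \ref{main} and Propositions \ref{irredreal} and \ref{linereal}. Each $\g_j$ of index $0$ is realised by an analytic Riemannian cone. This follows from Proposition \ref{irredreal}, and from the Ricci-flat cones in \cite{Bar,Bryant} for $\fsp(m)$, $\g_2$ and $\spin(7)$.

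Take the product of these cones with the flat space $W_0$, and let $\xi$ be the sum of the Euler vector fields and the position vector field of $W_0$. This gives a cone datum with holonomy algebra $\g$. Since $W$ is indefinite, either one of the cones has sign $\epsilon$, or $W_0$ contains a vector of sign $\epsilon$. Rescaling that factor shows that $\epsilon\la\xi,\xi\ra>0$ somewhere. Lemma \ref{datum} now gives (i) and (ii).
\end{proof}

\subsection{Double warped metrics and examples}

\begin{proof}[Proof of Corollary \ref{warpcor}]
The vector field $u\partial_u+v\partial_v$ satisfies the hypothesis of Lemma \ref{criterion}. By \eqref{affine}, the linear part of $\hol(\tg)$ with respect to $p=\partial_v$ is $\hol(g_0)$. The first two claims therefore follow as in the proof of Theorem \ref{main}.

Type II occurs by Proposition \ref{linereal}. The time-like cones of Proposition \ref{blocks} have a parallel null vector field, so by \cite[Theorem 1.2]{ACL} they contain open sets on which the metric has the form \eqref{warp}. By analyticity such a set carries the full holonomy algebra. Since the connection \eqref{affine} is pulled back from $M_0$, enlarging the range of $(u,v)$ does not change this algebra.
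\end{proof}

\begin{example}
Let $z_1<\dots<z_r$ with $r\ge3$, and consider on $\{z>z_r\}$ the Lorentzian metric
\[
g_0=2\,\dd t\,\dd z+\sum_{i=1}^r(z-z_i)^2g_{S^2},
\]
with one round sphere for each $i$. The metric \eqref{warp} is the one in Proposition \ref{blocks} for $\h_i=\so(2)$ and $\ell_i=p_2-z_ip_1$, in the coordinates $v=v_1+zv_2$ and $t=v_2/u$. So $\hol(\tg)$ is of type IV. It is indecomposable, although it contains no non-zero translation $p_1\wedge w$. The algebra determines the lines $\rr\ell_i$. For $r\ge4$, their cross ratios therefore give continuous families of non-conjugate holonomy algebras.
\end{example}

\begin{example}
Let $\h=0$, $E=\rr^d$ and $b(z)=(1,z,\dots,z^{d-1})$. In Step 3 of the proof of Proposition \ref{flatpart}, take $\rho_z=0$ and $S_z=\la b(z),\cdot\ra b(z)$. The resulting metric is \eqref{warp} for the plane wave
\[
g_0=2\,\dd t\,\dd z+|\dd x|^2+\la b(z),x\ra^2\,\dd z^2 .
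\]
Its holonomy algebra is $\fm_0\oplus\rr\pi$, where $\fm_0$ is spanned by the $\ell(z)\wedge b(z)$ and has dimension $d+1$. For $d\ge2$ this is a proper subspace of $P\wedge E$, and it contains no subspace of the form $\ell\wedge E$.
\end{example}

\begin{remark}
For $d=1$, condition (a) forces $\fm_0=P\wedge E$, so that the algebra is the $3$-dimensional Heisenberg algebra. The last example in Section 4.2 of the arXiv version of \cite{ACL} states a $2$-dimensional algebra in this situation. The displayed formula there omits a factor $r$ in the translational part of the $r$-th derivative of the curvature in the direction $\partial_z$. With this factor the span is $3$-dimensional.
\end{remark}

\subsection{Parallel spinors}

\begin{proof}[Proof of Corollary \ref{spinors}]
For type I see \cite{BK}. In types III, IV and V, the element $\one$ acts on the spinor module with eigenvalues $-1$, $0$ and $1$. As $\fsl(P)\oplus\so(E)$-modules the eigenspaces are $\Delta_E$, $P\otimes\Delta_E$ and $\Delta_E$, where $\Delta_E$ is the spinor module of $E$. The elements of $P\wedge E\oplus\Lambda^2P$ raise the eigenvalue.

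Hence the lowest non-zero component of an invariant spinor is annihilated by the projection of $\g$ to $\gl(P)\oplus\so(E)$. In particular, $\h$ has a non-zero invariant spinor. In type III this component lies in an eigenspace for $\pm1$. There the eigenvalues of $t\one+A$, for $A\in\so(E)$, have real part $\pm t$. This forces $\fc=\h$ and excludes $\gl(P)$. Conversely, under the stated conditions every $\h$-invariant spinor in the highest eigenspace is $\g$-invariant.

In type II, the same argument with $q\wedge p$ in place of $\one$ turns a non-zero $\g$-invariant spinor into a non-zero $\fl$-invariant spinor of $V$. Its Dirac current is a non-zero $\fl$-invariant vector \cite[Lemma 2.1]{Leitner}, which is impossible.
\end{proof}

\end{document}
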